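\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\m}{\mathbf}
\newcommand{\rd}{{/}}
\newcommand{\ld}{{\backslash}}
\newcommand{\nn}{{\sim}}
\newcommand{\tw}{\mathbf{n}}
\newcommand{\Tw}{\mathrm{Tw}}

\begin{document}

\title{Annihilators and the twist representation of Nelson conucleus algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busaniche, Galatos and Marcos proved that an involutive residuated lattice with a Nelson conucleus embeds into the twist structure over the image of the conucleus. We give a short proof of this theorem, in full generality and directly from the definitions. The second coordinate of the embedding is read as an annihilator, and one equivalence, which describes the annihilator of a product, yields both multiplicativity and injectivity. We also derive the accompanying adjunction, and we obtain their two descriptions of the image by filters from a common closure property of twist-products.
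\end{abstract}

\maketitle

\section*{Introduction}

Many residuated lattices that model logics with a strong negation can be presented as algebras of pairs, where one coordinate supports a proposition, the other refutes it, and negation exchanges the two. Such algebras of pairs are called \textbf{twist structures}. For lattices they go back to Kalman \cite{Kal}. Their multiplication comes from Chu's construction \cite{Bar} and was brought to residuated lattices by Tsinakis and Wille \cite{TW}. Representations by twist structures are known for Nelson algebras \cite{Sen}, for their paraconsistent version \cite{Odi} and for Kalman residuated lattices \cite{BC}.

Busaniche, Galatos and Marcos \cite{BGM} unified these representations by means of \textbf{Nelson conuclei}. Their main result \cite[Theorem 18]{BGM} states that, for a Nelson conucleus $\tw$ on an involutive residuated lattice $\m A$, the map
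\[
x\mapsto(\tw(x),\tw(\nn x))
\]
embeds $(\m A,\tw)$ into a twist structure over the image $\m A_\tw$. Their proof expands the meets and divisions of $\m A_\tw$ as terms of $(\m A,\tw)$. It uses absorption laws to remove the resulting nested occurrences of $\tw$, a translation of the main axiom into identities for the divisions, and a quasi-identity for injectivity \cite[Lemmas 3, 13 and 14]{BGM}. The target algebra is built with the double-division conucleus of \cite{GJ}. Later work has aimed at greater generality and involves more structure. Rivieccio and Busaniche \cite{RB} add a nucleus to handle non-involutive negations, and P\v{r}enosil and Tsinakis \cite{PT} treat twist structures as Nagata products of residuated bimodules.

Our aim is a simpler proof of the theorem itself. Say that $a$ \textbf{annihilates} $x$ if $ax\le\nn e$. Then $\tw(\nn x)$ is the largest element of $\m A_\tw$ that annihilates $x$. The main axiom writes a product as a join of two terms, and an element annihilates a join exactly when it annihilates both terms. The resulting equivalence, \eqref{key} below, is the multiplication rule of the twist structure, and its instance $a=e$ is injectivity. The meets and divisions of $\m A_\tw$ are never expanded, so the three lemmas above are not needed.

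The relation $ax\le \nn e$ is the orthogonality familiar from the phase semantics of linear logic \cite{Gir,Yet}, and \eqref{key} takes over the role of the identities (T5) of \cite{BGM}. The embedding and the statements of the theorems are due to \cite{BGM}; our contribution is the shorter argument.

After fixing the definitions in Section~\ref{s:prelim}, we check directly in Section~\ref{s:twist} that twist structures are algebras of the required kind. Section~\ref{s:rep} contains the proof of the representation, Theorem~\ref{main}, followed by the adjunction. The last section, on which the representation does not depend, shortens the proofs of the two isomorphism theorems of \cite{BGM}. No result of that paper is assumed.

\section{Preliminaries}\label{s:prelim}

We collect the definitions and their immediate consequences. A general reference is \cite{GJKO}.

\subsection{Involutive residuated lattices}

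A \textbf{residuated lattice} $\m A=(A,\vee,\wedge,\cdot,\ld,\rd,e)$ consists of a lattice and a monoid on the same set, with two divisions such that
\[
xy\le z\iff y\le x\ld z\iff x\le z\rd y .
\]
Multiplication is then order preserving and distributes over joins. In the commutative case we write $x\to y$ for $x\ld y=y\rd x$. An element $\imath$ is \textbf{cyclic} if $x\ld\imath=\imath\rd x$ for all $x$, that is, if $xy\le\imath$ is always equivalent to $yx\le \imath$.

An \textbf{involutive residuated lattice} has a further operation $\nn$ with $\nn\nn x=x$ and $x\ld\nn y=(\nn x)\rd y$. Put $f=\nn e$. Substituting $e$ for either variable gives $\nn x=x\ld f=f\rd x$, so
\begin{equation}\label{orth}
y\le\nn x\iff yx\le f\iff xy\le f .
\end{equation}
Thus $f$ is cyclic and $\nn$ reverses the order. By \eqref{orth}, $xz\le y$ means $\nn y\cdot xz\le f$, and $zx\le y$ means $zx\cdot\nn y\le f$. Hence we have the usual identities
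\begin{equation}\label{def}
x\wedge y=\nn(\nn x\vee\nn y),\qquad x\ld y=\nn(\nn y\cdot x),\qquad y\rd x=\nn(x\cdot\nn y).
\end{equation}

\subsection{Nelson conuclei}

An \textbf{interior operator} is an order-preserving map $\tw$ with $\tw(\tw(x))=\tw(x)\le x$. Such a map satisfies
\begin{equation}\label{int}
a\le\tw(x)\iff a\le x\qquad\text{for all } a\in\tw[A].
\end{equation}

\begin{definition}
A \textbf{Nelson conucleus} on a residuated lattice is an interior operator $\tw$ such that
\begin{enumerate}
\item[(T1)] $\tw(x\vee y)=\tw(x)\vee\tw(y)$,
\item[(T2)] $\tw(xy)=\tw(x)\tw(y)$,
\item[(T3)] $xy=\tw(x)y\vee x\tw(y)$.
\end{enumerate}
A \textbf{Nelson conucleus algebra} $(\m A,\tw)$ is an involutive residuated lattice with a Nelson conucleus. These algebras form the variety $\mathcal{NCA}$.
\end{definition}

This is equivalent to the definition in \cite{BGM}. There (T3) is stated with $\le$, the other inequality being automatic, and the remaining conucleus axioms follow from (T2). Conditions of the form (T3) are known as Leibniz conditions; see \cite{CMS}.

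Taking $x=y=e$ in (T3) gives $\tw(e)=e$, so $\tw[A]$ contains $e$ and is closed under joins and products. With the order and the product of $\m A$ it is a residuated lattice $\m A_\tw$, since by \eqref{int} the elements $\tw(a\wedge b)$, $\tw(a\ld b)$ and $\tw(b\rd a)$ have the defining properties of the meet and the divisions.

\section{Twist structures}\label{s:twist}

Let $\m L$ be a residuated lattice with a cyclic element $\imath$, and write $\neg a=a\ld\imath=\imath\rd a$. We order $L\times L$ by $(a,b)\le(c,d)$ iff $a\le c$ and $d\le b$, and we set
\begin{gather*}
\nn(a,b)=(b,a),\qquad (a,b)\vee(c,d)=(a\vee c,\ b\wedge d),\\
(a,b)\cdot(c,d)=(ac,\ d\rd a\wedge c\ld b).
\end{gather*}
The meet and the divisions are defined by \eqref{def}. Written out, they are the operations used in \cite{BGM}:
\begin{gather*}
(a,b)\wedge(c,d)=(a\wedge c,\ b\vee d),\\
(a,b)\ld(c,d)=(a\ld c\wedge b\rd d,\ da),\qquad (c,d)\rd(a,b)=(c\rd a\wedge d\ld b,\ ad).
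\end{gather*}
The \textbf{twist structure} $\m{Tw}(\m L,\imath)$ has these operations, the unit $(e,\imath)$ and the universe
\[
\Tw(L,\imath)=\{(a,b)\in L\times L: ab\le\imath\}.
\]
We put $\psi(a)=(a,\neg a)$ and $\tw_{\Tw}(a,b)=\psi(a)$. A \textbf{twist-product} over $(\m L,\imath)$ is a subalgebra of $\m{Tw}(\m L,\imath)$ that contains $\psi[L]$.

The next lemma is \cite[Theorems 5, 15 and 16]{BGM}. We include a direct verification for completeness. Its first step is standard for the Chu construction; see \cite[Example 9]{LS}.

\begin{lem}\label{twist}
The pair $(\m{Tw}(\m L,\imath),\tw_{\Tw})$ is a Nelson conucleus algebra, and $\psi$ is an isomorphism from $\m L$ onto its conucleus image, with $\psi(\imath)=\tw_{\Tw}(\nn(e,\imath))$.
\end{lem}

\begin{proof}
Let $p=(a,b)$, $q=(c,d)$ and $r=(g,h)$. The inequality $pq\le\nn r$ says that
\[
ac\le h,\qquad cg\le b,\qquad ga\le d,
\]
so it is invariant under rotation of $(p,q,r)$. Hence $pq\le r$ iff $q\le\nn(\nn r\cdot p)$ iff $p\le\nn(q\cdot\nn r)$, which is residuation. Both $(pq)r$ and $p(qr)$ are equal to $(acg,u)$, where $u$ is the largest element with $uac\le h$, $gua\le d$ and $cgu\le b$.

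Now let $p,q\in\Tw(L,\imath)$. This set contains $\nn p$ by cyclicity. It contains $p\vee q$ and $pq$, because $(a\vee c)(b\wedge d)\le ab\vee cd$ and $ac(c\ld b)\le ab$. Since $b\le\neg a$, $d\le\neg c$ and $c\ld\neg a=\neg(ac)=(\neg c)\rd a$, we have
\begin{equation}\label{action}
\psi(a)\cdot(c,d)=(ac,\ d\rd a),\qquad (a,b)\cdot\psi(c)=(ac,\ c\ld b).
\end{equation}
These formulas show that $\psi(e)=(e,\imath)$ is a unit, that (T3) holds, and that $\psi(a)\psi(c)=\psi(ac)$, which is (T2). Axiom (T1) follows from $\neg(a\vee c)=\neg a\wedge\neg c$. The map $\tw_{\Tw}$ is order preserving and idempotent, and it is decreasing because $b\le\neg a$. Finally, $\psi$ is an isomorphism of ordered monoids onto the image of $\tw_{\Tw}$, hence of residuated lattices, and $\psi(\imath)=\tw_{\Tw}(\imath,e)$ by definition.
\end{proof}

\section{Representation of Nelson conucleus algebras}\label{s:rep}

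\subsection{The embedding}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $(\m A,\tw)\in\mathcal{NCA}$, $\m L=\m A_\tw$ and $\imath=\tw(\nn e)$. Then $\imath$ is cyclic in $\m L$, and
\[
\phi(x)=(\tw(x),\tw(\nn x))
\]
defines an injective homomorphism from $(\m A,\tw)$ to $(\m{Tw}(\m L,\imath),\tw_{\Tw})$. Its image is a twist-product over $(\m L,\imath)$.
\end{thm}

\begin{proof}
Write $\phi(x)=(x^+,x^-)$. Below, $x,y$ range over $A$ and $a,b$ over $L$, and the symbols $\wedge,\ld,\rd$ denote the operations of $\m L$. By \eqref{int} and \eqref{orth},
\begin{equation}\label{ann}
a\le x^-\iff ax\le f\iff xa\le f .
\end{equation}
We apply this to an element of $L$, to a join and to a product.

\emph{Elements of $L$.} For $x=b$ the products in \eqref{ann} lie in $L$, so by \eqref{int} we may replace $f$ by $\imath$. Thus $b^-=\imath\rd b=b\ld\imath$, that is, $\imath$ is cyclic and $\phi(b)=\psi(b)$. Consequently $\phi$ preserves $e$ and $\tw$, and its image contains $\psi[L]$. The image lies in $\Tw(L,\imath)$, as $x^+x^-=\tw(x\cdot\nn x)\le\tw(f)=\imath$.

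\emph{Joins.} We have $a\le(x\vee y)^-$ iff $ax\vee ay\le f$ iff $a\le x^-\wedge y^-$. With (T1), this gives $\phi(x\vee y)=\phi(x)\vee\phi(y)$.

\emph{Products.} By (T3) and the cyclicity of $f$,
\begin{equation}\label{key}
\begin{aligned}
a\le(xy)^-&\iff ax^+y\vee axy^+\le f\\
&\iff (ax^+)y\le f\ \text{ and }\ (y^+a)x\le f\\
&\iff ax^+\le y^-\ \text{ and }\ y^+a\le x^- .
\end{aligned}
\end{equation}
So $(xy)^-=y^-\rd x^+\wedge y^+\ld x^-$. With (T2), this gives $\phi(xy)=\phi(x)\phi(y)$. Taking $a=e$ and $\nn y$ in place of $y$ in \eqref{key}, we also get
\[
x\le y\iff x\cdot\nn y\le f\iff x^+\le y^+\ \text{ and }\ y^-\le x^-,
\]
so $\phi$ is injective.

Finally, $\phi$ preserves $\nn$ because $\nn\nn x=x$, and it preserves the remaining operations because \eqref{def} holds in both algebras.
\end{proof}

\subsection{The adjunction}

Let $\mathcal{RL}_{\mathrm{cy}}$ be the category of residuated lattices with a distinguished cyclic element, and of homomorphisms preserving that element. By Lemma~\ref{twist} and Theorem~\ref{main} we have functors $\m T\colon\mathcal{RL}_{\mathrm{cy}}\to\mathcal{NCA}$ and $\m R\colon\mathcal{NCA}\to\mathcal{RL}_{\mathrm{cy}}$ given by
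\[
\m T(\m L,\imath)=(\m{Tw}(\m L,\imath),\tw_{\Tw}),\qquad \m R(\m A,\tw)=(\m A_\tw,\tw(\nn e)).
\]
On morphisms, $\m T$ acts coordinatewise and $\m R$ acts by restriction. The following is \cite[Theorem 19]{BGM}; see \cite{Pav} for a related universal property of the Chu construction.

\begin{thm}
There is an adjunction $\m R\dashv\m T$ whose unit is $\phi$ and whose counit is the isomorphism $\psi^{-1}$.
\end{thm}

\begin{proof}
Given a morphism $h\colon(\m A,\tw)\to\m T(\m L,\imath)$, we need a unique morphism $g\colon\m R(\m A,\tw)\to(\m L,\imath)$ with $h=\m T(g)\circ\phi$. This equation forces $g(a)$ to be the first coordinate of $h(a)$, that is, $g=\psi^{-1}\circ\m R(h)$. For this morphism $g$, the first coordinate of $h(x)$ is $g(\tw(x))$, as $h$ preserves the conucleus. The second is then $g(\tw(\nn x))$, as $h$ preserves $\nn$. So $h=\m T(g)\circ\phi$. When $h$ is an identity, $g=\psi^{-1}$.
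\end{proof}

\section{Description of the image by filters}

In two cases, \cite{BGM} identifies the twist-product $\phi[A]$ by means of a filter, in the manner of Sendlewski \cite{Sen} and Odintsov \cite{Odi}. Both proofs construct an exact preimage for each admissible pair. By the next lemma, it is enough to find a member of the image that lies coordinatewise below the pair.

\begin{lem}\label{up}
Let $\m S$ be a twist-product over $(\m L,\imath)$. If $(a,b)\in S$, $(c,d)\in\Tw(L,\imath)$, $a\le c$ and $b\le d$, then $(c,d)\in S$.
\end{lem}

\begin{proof}
As $c\le\neg d$, we have
$\bigl((a,b)\vee\psi(c)\bigr)\wedge\nn\psi(d)=\bigl(c\wedge\neg d,\ (b\wedge\neg c)\vee d\bigr)=(c,d)$.
\end{proof}

\subsection{Brouwerian images}

A \textbf{Brouwerian algebra} is a residuated lattice whose product is the meet. A lattice filter of such an algebra is \textbf{Boolean} if it contains all elements $c\vee(c\to d)$. For $S=\phi[A]$, the next result gives the isomorphism theorem for Nelson-type algebras \cite[Lemma 34 and Theorem 35]{BGM}, with $F=\{\tw(x\vee\nn x):x\in A\}$. The set $U$ in the proof is analogous to the totality predicate of a d-frame \cite{JM}.

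\begin{thm}
Let $\m S$ be a twist-product over $(\m L,\imath)$, where $\m L$ is Brouwerian. Then $F=\{a\vee b:(a,b)\in S\}$ is a Boolean filter and
\[
S=\{(c,d)\in\Tw(L,\imath):c\vee d\in F\}.
\]
\end{thm}

\begin{proof}
Let $U\subseteq L\times L$ consist of the pairs that lie coordinatewise above a member of $S$. The operations $\vee$, $\wedge$ and $\nn$ on pairs preserve the coordinatewise order, so $U$ is closed under them. By \eqref{action}, $S$ contains $\psi(c)\cdot\nn\psi(d)=(c\wedge\neg d,\ c\to d)$, so $U$ contains every pair $(c,c\to d)$. We claim that
\begin{equation}\label{UF}
(c,d)\in U\iff c\vee d\in F.
\end{equation}
Put $g=c\vee d$. If $(c,d)$ lies coordinatewise above $(a,b)\in S$, then $S$ contains $(a,b)\vee\psi(g)=(g,b\wedge\neg g)$, so $g\in F$. Conversely, if $g\in F$ then $(g,g)\in U$. Since $g\wedge(c\to d)=d$ and $g\wedge(d\to c)=c$, we get
\[
(c,d)=\bigl((g,g)\vee(c,c\to d)\bigr)\wedge\nn(d,d\to c)\in U .
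\]

By \eqref{UF}, $F$ is upward closed and contains every $c\vee(c\to d)$. If $g,h\in F$, then $U$ contains $(g,g\wedge h)\wedge(h,g\wedge h)=(g\wedge h,g\wedge h)$, so $g\wedge h\in F$. Finally, $S=U\cap\Tw(L,\imath)$ by Lemma~\ref{up}.
\end{proof}

\subsection{Involutive images}

Now let $\m L$ be commutative with a least element $0$. Put $a^*=a\to0$ and $a\oplus b=a^*\to b$, and assume that $a^{**}=a$ for all $a$. Then $0^*=e^{**}=e$, so $0\oplus c=c$. For $S=\phi[A]$, the next result gives \cite[Theorem 43]{BGM}. The step of multiplying by $\psi(a^*)$ is taken from \cite[Lemma 42]{BGM}.

\begin{thm}
Let $\m S$ be a twist-product over $(\m L,\imath)$, with $\m L$ as above. Then $F=\{a\oplus b:(a,b)\in S\}$ is a lattice filter and
\[
S=\{(a,b)\in\Tw(L,\imath):a\oplus b\in F\}.
\]
\end{thm}

\begin{proof}
If $(a,b)\in S$, then $S$ contains $\psi(a^*)\cdot(a,b)=(0,a\oplus b)$, by \eqref{action}. Hence $F=\{c:(0,c)\in S\}$. This set is nonempty, it is upward closed by Lemma~\ref{up}, and it is closed under meets because $(0,c)\vee(0,d)=(0,c\wedge d)$.

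Suppose that $(a,b)\in\Tw(L,\imath)$ and $a\oplus b\in F$. Then $(a\oplus b,0)\in S$, so $S$ contains
\[
\nn\bigl(\psi(a^*)\cdot(a\oplus b,0)\bigr)=\bigl(a,\ a^*\cdot(a^*\to b)\bigr).
\]
This pair lies coordinatewise below $(a,b)$, and Lemma~\ref{up} gives $(a,b)\in S$. The other inclusion holds by the definition of $F$.
\end{proof}

\end{document}
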